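\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}

\title{The Classification of Almost All\\ Nilpotent Symplectic Alternating Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}
Nilpotent symplectic alternating algebras have been classified in dimension at most $10$. We give, over any field and without any bound on the dimension, a list of presentations together with an exact isomorphism criterion. Over a finite field the list misses only an exponentially small proportion of the algebras of dimension $2n$. This leads to an asymptotic formula for the number of these algebras and of the corresponding powerful $2$-Engel $3$-groups.

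\section{Introduction}
This paper is about nilpotent symplectic alternating algebras of dimension greater than $10$. A \emph{symplectic alternating algebra} (SAA) over a field $\F$ is a finite-dimensional vector space $L$ with a non-degenerate alternating form $(\ ,\ )$ and an alternating bilinear product satisfying
\[(uv,w)=(vw,u)\qquad(u,v,w\in L).\]
Isomorphisms preserve both the product and the form. The algebra is \emph{nilpotent} if its upper central series $Z_s(L)$ reaches $L$.

\subsection{Connection with Engel groups and earlier work}
Traustason introduced these algebras \cite{T1} and showed that over $\mathrm{GF}(3)$ they correspond to a class $\mathcal C$ of powerful $2$-Engel $3$-groups \cite{T2}. The nilpotent ones are the subject of Sorkatti's thesis \cite{S} and of her papers with Traustason \cite{ST}. The main theorem there is a classification over any field in dimension $2n\le10$. It is also shown that the number $N(n,q)$ of nilpotent SAA's of dimension $2n$ over $\mathrm{GF}(q)$, up to isomorphism, satisfies
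\begin{equation}\label{old}
N(n,q)=q^{n^3/3+O(n^2)}.
\end{equation}
Later work has dealt with the smallest nilpotence class in dimension at most $16$ \cite{SUV}. We know of no classification beyond dimension $10$ and of no improvement of \eqref{old}.

For algebras without a form, the closest results are those of Kaygorodov, Khrypchenko and Lopes \cite{KKL}, who found generic families of nilpotent algebras over $\mathbb C$. Bahturin and Olshanskii \cite{BO} studied generic nilpotent algebras of a fixed class. A generic family is not enough for our purpose. Over a fixed finite field, a positive proportion of the nilpotent SAA's are not even of maximal class (Remark \ref{notgeneric}).

\subsection{An overview of this paper}
The paper has three parts. Part I contains the background. In Part II we define \emph{regular} algebras and \emph{reduced} presentations and carry out the classification. In Part III we determine how many algebras it covers. Together these give the following.

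\begin{Main}
\emph{(1)} Over any field, a nilpotent SAA has a reduced presentation if and only if it is regular. Two reduced presentations describe the same algebra if and only if they differ by a scaling of the standard basis.

\emph{(2)} There are absolute constants $\varepsilon>0$ and $n_0$ such that, for all $n\ge n_0$ and all prime powers $q$, at most $q^{-\varepsilon n}N(n,q)$ of the nilpotent SAA's of dimension $2n$ over $\mathrm{GF}(q)$ are not regular. Furthermore
\[N(n,q)=\bigl(C(q)+O(q^{-\varepsilon n})\bigr)\,\frac{q^{\,n^3/3-2n^2+2n/3}}{(q-1)^n}.\]
Here $C(q)$, given by \eqref{Cq} below, does not depend on $n$. It satisfies $C(q)\ge q^6/9$ and $C(q)=(4+O(1/q))q^6$. The implied constants are absolute.
\end{Main}

Section \ref{maxclass} has two further results, which already apply in dimension $12$. For every $n\ge6$ and every field we write out the presentations of the generic algebras. These have $5$ essential parameters when $n=6$ and $2\binom n3-n^2-n+6$ when $n\ge7$. Thus $10$ is the last dimension in which there are finitely many algebras over an algebraically closed field. In characteristic $0$ or greater than $6n$ we also give a normal form for every algebra of maximal class.

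We do not obtain a complete list in any dimension $2n\ge12$, and we have not computed $n_0$. Section \ref{groups} comments on what is left out.

\part{General Theory}
\section{Background Material}
\subsection{Nilpotent presentations}
Throughout, $L$ is a nilpotent SAA of dimension $2n\ge10$. We put $m=n-1$ and $Z=Z(L)$. A \emph{standard basis} $x_1,y_1,\dots,x_n,y_n$ satisfies $(x_i,x_j)=(y_i,y_j)=0$ and $(x_i,y_j)=\delta_{ij}$. We reverse the numbering of \cite{S} and let $I_j=\F x_1+\dots+\F x_j$. A vector in $I_j\setminus I_{j-1}$ has \emph{height} $j$.

A \emph{nilpotent presentation} is a list of values
\[\mathcal P:\quad (y_iy_j,x_k)=\alpha_{ijk},\quad (y_iy_j,y_k)=\beta_{ijk},\qquad 1\le i<j<k\le n,\]
where every other set of three basis vectors has value zero. The \emph{scaling} that replaces $x_i,y_i$ by $\lambda_i^{-1}x_i,\lambda_iy_i$ multiplies $\alpha_{ijk}$ by $\lambda_i\lambda_j\lambda_k^{-1}$ and $\beta_{ijk}$ by $\lambda_i\lambda_j\lambda_k$. We write
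\[w_i=y_{i-1}x_i=\sum_{a<i-1}\alpha_{a,i-1,i}\,x_a\quad(2\le i\le n),\qquad w_{n+1}=y_my_n=\sum_{a<m}\beta_{amn}\,x_a .\]
By a \emph{flag} we mean a chain of isotropic ideals of dimensions $1,\dots,n$. We use the following facts from \cite[Chapter 3]{S}.

\begin{enumerate}
\item[(F1)] Every nilpotent SAA has a flag, and every flag is a central chain. A standard basis of $L$ gives a nilpotent presentation exactly when $I_1<\dots<I_n$ is a flag. Every nilpotent presentation describes a nilpotent SAA.
\item[(F2)] $L$ has the maximal class $2n-3$ if and only if $w_3,\dots,w_m$ are non-zero and $w_n,w_{n+1}$ are linearly independent. In that case the upper central series begins with $I_2,\dots,I_m,I_m^\perp$.
\end{enumerate}

We identify $u\in L$ with the functional $(u,\ )$, so that $\Lambda^2L$ and $\Lambda^3L$ are spaces of alternating forms. Let $du\in\Lambda^2L$ be the form $(v,w)\mapsto(vw,u)$. Then $\ker d=Z$, automorphisms commute with $d$, and for any subspace $V$
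\begin{equation}\label{supp}
uL\le V\iff du\in\Lambda^2V\iff u\in(V^\perp L)^\perp .
\end{equation}
Put $\omega_k=dx_k=\sum\alpha_{ijk}\,x_i\wedge x_j$ for $k\le n$, and $\omega_{n+1}=dy_n=\sum\beta_{ijn}\,x_i\wedge x_j$. Thus
\[\omega_i\in w_i\wedge x_{i-1}+\Lambda^2I_{i-2}\quad(i\le n),\qquad \omega_{n+1}\in w_{n+1}\wedge x_m+\Lambda^2I_{m-1}.\]
The ternary form $(uv,w)$ is
\begin{equation}\label{t}
t=\tau+x_n\wedge\omega_{n+1}-\sum_{k\le n}y_k\wedge\omega_k,\qquad \tau=\sum_{i<j<k\le m}\beta_{ijk}\,x_i\wedge x_j\wedge x_k .
\end{equation}

We order the basis by $x_1<\dots<x_n<y_n<\dots<y_1$. Exterior monomials are compared by their largest factors, then by the next largest, and so on. If $T$ is a space of forms, a form is \emph{reduced modulo} $T$ if it has coefficient zero at the leading monomial of every non-zero element of $T$. Each coset of $T$ contains exactly one such form.

\subsection{Changes of basis}
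For a symmetric $j\times j$ matrix $\sigma$, where $j\le n$, let
\[\kappa_j(\sigma)=\sum_{a,b\le j}\sigma_{ab}\,x_a\wedge\omega_b\in\Lambda^3I_j .\]
Padding with zeros gives $\ker\kappa_{j-1}\le\ker\kappa_j$. The isometries fixing $I_n$ pointwise are the maps $y_a\mapsto y_a+\sum_b\sigma_{ab}x_b$ with $\sigma$ symmetric. By \eqref{t}, such a map is an automorphism exactly when $\kappa_n(\sigma)=0$.

\begin{Lemma}\label{moves}
\emph{(1)} Let $i\le n$, $z\in Z\cap I_{i-2}$ and $u\in I_{i-1}$. Replacing $x_{i-1},x_i$ by $x_{i-1}+z,\ x_i+u$ does not affect the coefficients of $\omega_1,\dots,\omega_{i-1}$. It adds the coefficients of $z\wedge w_i+du$ to those of $\omega_i$.

\emph{(2)} Suppose that $Z=I_r$ with $r\le m$, and let $z,z'\in Z$. Consider the standard bases that keep $x_1,\dots,x_m$ and have $x_n+z,\ y_n+z'$ in place of $x_n,y_n$. They all give the same $\omega_1,\dots,\omega_{n+1}$. The forms that take the place of $\tau$ are exactly those in
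\[\tau+z'\wedge\omega_n-z\wedge\omega_{n+1}+\im\kappa_m .\]
\end{Lemma}
\begin{proof}
Part (1) follows from $dz=0$ and $w_i\wedge x_{i-1}=w_i\wedge(x_{i-1}+z)+z\wedge w_i$.

For (2), notice that $z$ and $z'$ are orthogonal to $y_{r+1},\dots,y_m$. Hence one such basis keeps these vectors as well. As $\omega_1=\dots=\omega_r=0$, equation \eqref{t} shows that this basis gives $\tau+z'\wedge\omega_n-z\wedge\omega_{n+1}$. The other bases arise from it by $y_a\mapsto y_a+\sum_b\sigma_{ab}x_b$ with $\sigma$ a symmetric $m\times m$ matrix, and this adds $\kappa_m(\sigma)$.
\end{proof}

\begin{Remark}
Part (1) describes the effect of coboundaries and central automorphisms in the method of Skjelbred and Sund \cite{SS}, and is used in a similar way in \cite{KKL}. Part (2) is analogous to the equivalence of quadratic extensions of Lie algebras \cite{KO}. The elements of $\ker\kappa_j$ are the commutative $2$-cocycles of $L/I_j^\perp$ in the sense of \cite{DZ}.
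\end{Remark}

\part{The Classification in Dimension $2n\ge12$}
\section{Algebras that are regular}
The field $\F$ is arbitrary in this section. The bottom of the upper central series can be very complicated and can have many symmetries. We therefore start higher up, where some basis vectors are determined by the algebra. From there we work first downwards and then upwards.

\subsection{Adapted presentations}
We call $L$ \emph{balanced} if there is an $e$ such that $\dim Z_{e-1}(L)=m-1$, $\dim Z_e(L)=m$ and $Z_{e+1}(L)=Z_e(L)^\perp$. Let $k_s=\dim Z_s(L)$ for $0\le s\le e+1$. The integer intervals $(k_{s-1},k_s]$ are the \emph{layers}.

A standard basis with $I_{k_s}=Z_s(L)$ for all $s\le e$ is \emph{adapted}, and so is the nilpotent presentation that it gives. By \eqref{supp} and induction on $s$, a nilpotent presentation is adapted with these layers exactly when the following hold.
\begin{enumerate}
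\item[(A1)] We have $I_m^\perp L=I_m$, and $\omega_i=0$ for $i\le k_1$.
\item[(A2)] For $1\le s\le e$, the forms $\omega_i$ with $k_s<i\le k_{s+1}$ lie in $\Lambda^2I_{k_s}$ and are linearly independent modulo $\Lambda^2I_{k_{s-1}}$.
\end{enumerate}

Take an adapted basis. Let $k$ be the smallest integer such that $I_k,I_{k+1},\dots,I_m$ are all terms of the upper central series. The lines $\F w_i=I_iI_{i-2}^\perp$, for $k+2\le i\le m$, and the plane $\F w_n+\F w_{n+1}=I_m^\perp I_{m-1}^\perp$ depend only on $L$. For algebras of maximal class this was observed in \cite{S}.

Now go through $w_{k+2},\dots,w_m$ in turn. As long as the current vector has the same height as a vector kept earlier, subtract the multiple of that vector which lowers the height. Keep the result if it is not in $I_k$. An index $j$ is \emph{marked} if some kept vector $v_j$ has height $j$. The marked indices and the lines $\F v_j$ depend only on $L$, and every marked $j$ satisfies $k<j\le m-2$.

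Consider the non-empty intervals $(h,l]$ of marked indices with $l\ge n/2$. The longest of these is the \emph{seed}. If there is a tie we take the one with the largest $l$. Let $S=\F v_{h+1}+\dots+\F v_l$, so that $I_l=I_h\oplus S$.

\begin{defn}\label{regular}
A balanced algebra with a seed $(h,l]$ is \emph{regular} if the following hold.
\begin{enumerate}
\item[(i)] $I_l=I_a+S+I_lI_b^\perp$ for each layer $(a,b]$ with $b\le h$.
\item[(ii)] If $0\ne z\in Z$ and $l+2\le i\le m$, then $z\wedge w_i\notin dI_{i-1}$. If $z,z'\in Z$ are not both zero, then $z\wedge w_n+z'\wedge w_{n+1}\notin dI_m$.
\end{enumerate}
\end{defn}
These conditions do not depend on the adapted basis.

\subsection{Reduced presentations}
For $a\le h$ let $\bar a$ be the largest index in the layer of $a$. By \emph{row $a$} we mean the sequence of constants $\alpha_{aji}$ with $\bar a<j<i\le l$. The positions $(j,i)$ are listed by decreasing $j$ and, for equal $j$, by increasing $i$.

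\begin{defn}
An adapted presentation that has a seed $(h,l]$ and satisfies (ii) is \emph{reduced} if the following hold.
\begin{enumerate}
\item[(R1)] $v_j\in\F x_j$ for $h<j\le l$.
\item[(R2)] Each row $a\le h$ is non-zero. The position $\gamma(a)$ of its first non-zero entry increases with $a$ within each layer. Row $a$ is zero at $\gamma(a')$ whenever $a<a'\le h$.
\item[(R3)] The height of $w_n$ is less than that of $w_{n+1}$. The form $\omega_i$ is reduced modulo $dI_{i-1}$ for $i=l+1$ and $i=n+1$, and modulo $dI_{i-1}+Z\wedge w_i$ for $l+2\le i\le n$.
\item[(R4)] $\tau$ is reduced modulo $T=\im\kappa_m+Z\wedge\omega_n+Z\wedge\omega_{n+1}$.
\end{enumerate}
\end{defn}

The subspace in (R3) is determined by $w_i$ and the earlier forms, and $T$ is determined by the $\omega_i$. One can thus run through all reduced presentations by choosing the forms one after another and setting the indicated constants to zero. Only linear algebra is needed. In particular, no classification in lower dimensions is presupposed.

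\begin{Theorem}\label{class}
A nilpotent SAA has a reduced presentation if and only if it is regular. Two reduced presentations $\mathcal P$ and $\tilde{\mathcal P}$ describe the same algebra if and only if there are $\lambda_1,\dots,\lambda_n\in\F^*$ such that
\[\tilde\alpha_{ijk}=\lambda_i\lambda_j\lambda_k^{-1}\alpha_{ijk},\qquad \tilde\beta_{ijk}=\lambda_i\lambda_j\lambda_k\,\beta_{ijk}\qquad(1\le i<j<k\le n).\]
\end{Theorem}
\begin{proof}
A scaling does not change which constants vanish or which monomials are leading. It therefore takes reduced presentations to reduced presentations. Let $L$ be regular. We show that (R1)--(R4) can be achieved in turn, and that they determine the presentation up to a scaling.

\emph{Step 1. The vectors $x_1,\dots,x_l$.} Condition (R1) determines $x_{h+1},\dots,x_l$ up to scalars. For the other vectors we work with the dual basis $\phi_1,\dots,\phi_l$ of $I_l^*$, where $\alpha_{aji}=\omega_i(\phi_a,\phi_j)$. Write $V^\circ$ for the annihilator of $V\le I_l$. The functionals $\phi_{h+1},\dots,\phi_l\in I_h^\circ$ are now fixed. We must choose $\phi_1,\dots,\phi_h$ so that $\phi_{a+1},\dots,\phi_h$ is a basis of $(I_a+S)^\circ$ for each layer $(a,b]$ with $b\le h$. We go down through the layers.

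Suppose that $\phi_{b+1},\dots,\phi_l$ have been chosen. They determine each $x_i$ modulo $I_b$, and a change of $x_i$ by an element of $I_b$ changes $\omega_i$ by an element of $\Lambda^2I_b$. Hence the linear map
\[\theta:\ \phi\longmapsto\bigl(\omega_i(\phi,\phi_j)\bigr)_{b<j<i\le l},\qquad \phi\in(I_a+S)^\circ,\]
does not depend on the choices still to be made. We have $\omega_i(\phi,\phi_j)=\phi(y_jx_i)$, and these products span $I_lI_b^\perp$. Thus condition (i) for this layer says precisely that $\theta$ is injective.

For $b<a'\le h$ the sequence $\theta(\phi_{a'})$ begins with row $a'$. So these sequences have their first non-zero entries at the distinct positions $\gamma(a')$. It follows that the $\phi$ for which $\theta(\phi)$ vanishes at all these positions form a complement to $(I_b+S)^\circ$ in $(I_a+S)^\circ$. Condition (R2) asks that $\phi_{a+1},\dots,\phi_b$ be a basis of this complement whose images are, apart from scalars, in reduced row echelon form. Such a basis exists, and its members are unique up to scalars. This determines the lines $\F x_1,\dots,\F x_l$.

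Conversely, in any reduced presentation the sequences $\theta(\phi_{a+1}),\dots,\theta(\phi_h)$ have their first non-zero entries at distinct positions. Hence $\theta$ is injective, (i) holds, and the algebra is regular.

\emph{Step 2. The vectors $x_{l+1},\dots,x_n$ and $y_n$.} Conditions (R1) and (R2) depend only on $x_1,\dots,x_l$, so they are not affected by what follows. All of $I_1,\dots,I_m$ are now determined. The map $v+I_m\mapsto y_mv$ identifies $I_m^\perp/I_m$ with $\F w_n+\F w_{n+1}$. This plane has exactly one line of smaller height than the others. Thus the first part of (R3) determines $I_n$.

Fix the scalars, so that each $x_i$ with $i>l$ is given modulo $I_{i-1}$. We can make $\omega_{l+1}$ reduced modulo $dI_l$ by adding an element of $I_l$ to $x_{l+1}$. This determines $x_{l+1}$ modulo $Z$.

Next let $l+2\le i\le n$. Suppose that the conditions on the earlier forms determine $x_1,\dots,x_{i-2}$, and determine $x_{i-1}$ modulo $Z$. By Lemma \ref{moves}(1), the remaining freedom changes $\omega_i$ by an arbitrary element $z\wedge w_i+du$ of $Z\wedge w_i+dI_{i-1}$. Exactly one such element makes $\omega_i$ reduced, and by (ii) it determines both $z$ and $du$. So $x_{i-1}$ is determined, and $x_i$ is determined modulo $Z$.

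Finally, $y_n\in I_m^\perp$ is determined modulo $I_n$ by $(x_n,y_n)=1$. Reducing $\omega_{n+1}$ modulo $dI_n$ determines it modulo $Z$.

\emph{Step 3. The remaining vectors.} The bases that are still allowed are those of Lemma \ref{moves}(2). They all give the same $\omega_1,\dots,\omega_{n+1}$, while $\tau$ runs through a coset of $T$. Exactly one form in this coset satisfies (R4).
\end{proof}

\begin{Corollary}\label{aut}
Let $L$ be given by a reduced presentation. Then $x_1,\dots,x_m$ are eigenvectors of every automorphism. The automorphisms that fix $I_m$ pointwise form a group isomorphic to $\ker\kappa_m$.
\end{Corollary}
\begin{proof}
The first claim follows from Steps 1 and 2. Suppose that $g$ fixes $I_m$ pointwise. Then $d(gv)=dv$ for $v\in I_m^\perp$, so $gx_n=x_n+z$ and $gy_n=y_n+z'$ with $z,z'\in Z$. By Lemma \ref{moves}(2) we have $z'\wedge\omega_n-z\wedge\omega_{n+1}\in\im\kappa_m$. Taking the coefficient of $x_m$ gives $z'\wedge w_n-z\wedge w_{n+1}\in dI_m$, and so $z=z'=0$ by (ii). Hence $g$ is given by a symmetric $m\times m$ matrix in $\ker\kappa_m$.
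\end{proof}

\section{Algebras of maximal class}\label{maxclass}
\subsection{Algebras that are generic}
Let $n\ge6$ and let $\F$ be any field. We call $L$ \emph{generic} if
\begin{itemize}
\item $\alpha_{123}\ne0$, and $w_{j+2}$ has height $j$ for $3\le j\le m-2$;
\item the plane $W=\F w_n+\F w_{n+1}$ has elements of heights $m-2$ and $m-1$;
\item $w_4,\dots,w_{n+1}$ are linearly independent.
\end{itemize}
These are Zariski open conditions on a nilpotent presentation. By (F2) they imply that $L$ is of maximal class, and they depend only on $L$. We choose a basis in four steps. Below, $c$ runs through $\{1,2\}$.

First take $x_j\in\F w_{j+2}$ for $2\le j\le m-2$, and choose $I_n$ so that $w_n$ has height $m-2$. Project $w_n$ onto $Z$ along $x_3,\dots,x_{m-2}$. By linear independence the result is not in $\F x_2$, and we take $x_1$ to be a multiple of it. These choices of $\F x_1,\dots,\F x_{m-2}$ and $I_n$ are the only ones for which
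\begin{equation}\label{g1}
\alpha_{a,j+1,j+2}=0\quad(a<j\le m-2),\qquad \alpha_{2,m,n}=\alpha_{m-1,m,n}=0 .
\end{equation}
For $3\le i\le m$ the leading monomial of $\omega_i$ is now $x_{i-2}\wedge x_{i-1}$.

Next take $x_{m-1}\in W$, and choose $y_n$ modulo $I_m$ so that $w_{n+1}\in\F x_{m-1}$. We may still add a multiple of $w_n$ to $x_{m-1}$, and $dw_n$ has leading monomial $x_{m-4}\wedge x_{m-3}$. So there is, up to scalars, exactly one choice with
\begin{equation}\label{g2}
\beta_{a,m,n}=0\quad(a\le m-2),\qquad \alpha_{m-4,m-3,m-1}=0 .
\end{equation}

As in Step 2 above, we now reduce $\omega_m$ modulo $dI_{m-1}$, then $\omega_{n+1}$ modulo the direct sum $dI_m\oplus(Z\wedge x_{m-1})$, and then $\omega_n$ modulo $dI_m$. Up to scalars this determines $x_m$, and it determines $x_n,y_n$ modulo $Z$. The conditions are
\begin{equation}\label{g3}
\begin{gathered}
\alpha_{j,j+1,m}=0\quad(j\le m-3),\qquad \beta_{c,m-1,n}=0,\\
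\alpha_{j,j+1,n}=\beta_{j,j+1,n}=0\quad(j\le m-2).
\end{gathered}
\end{equation}

It remains to reduce $\tau$ modulo $T$. This space is spanned by the forms $x_a\wedge\omega_a$ and $x_b\wedge\omega_a+x_a\wedge\omega_b$, with $a<b$ and $a,b\in[3,m]$, and the forms $x_c\wedge\omega_b$ with $3\le b\le n+1$. The former have the leading monomials $x_{a-2}\wedge x_{a-1}\wedge x_b$, $3\le a\le b\le m$. For $b\ge5$, the leading monomial of $x_c\wedge\omega_b$ is $x_c$ times that of $\omega_b$.

The forms $x_c\wedge\omega_b$ with $b\le5$ lie in $\Lambda^3I_4$. This is already spanned by $x_1\wedge\omega_5$ and the three forms of the first kind with $a,b\le4$, so the others can be dropped. For $m\ge6$ the remaining leading monomials are distinct. For $m=5$ they exhaust the monomials of $\Lambda^3I_5$. In both cases $\tau$ is reduced exactly when
\begin{equation}\label{g4}
\beta_{j,j+1,b}=0\ \ (j+1<b\le m),\quad \beta_{c,j,j+1}=0\ \ (3\le j<m),\quad \beta_{c,m-2,m}=0 .
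\end{equation}

\begin{Proposition}\label{generic}
For $n\ge6$, the generic algebras are exactly those with a nilpotent presentation that satisfies \eqref{g1}--\eqref{g4} and in which
\[\alpha_{j,j+1,j+2}\ \ (1\le j\le m-2),\qquad \alpha_{1,m,n},\qquad \alpha_{m-2,m,n},\qquad \beta_{m-1,m,n}\]
are non-zero. All other constants are arbitrary. Two such presentations describe the same algebra if and only if they differ by a scaling. Over an algebraically closed field the isomorphism classes depend on $5$ parameters if $n=6$, and on $2\binom n3-n^2-n+6$ parameters if $n\ge7$.
\end{Proposition}
\begin{proof}
We have seen that a generic algebra has such a presentation and that it is unique up to a scaling. Conversely, in such a presentation $w_4,\dots,w_m,w_{n+1}$ are non-zero multiples of $x_2,\dots,x_{m-1}$, while $w_n$ has height $m-2$ and involves $x_1$. So the algebra is generic.

Equations \eqref{g1}, \eqref{g2} and \eqref{g3} remove $\binom{m-2}2+2$, $m-1$ and $3m-5$ constants respectively. Equation \eqref{g4} removes $\binom{m-1}2+2m-5$ constants if $m\ge6$, and $10$ if $m=5$. This leaves $2\binom n3-n^2+6$ constants if $n\ge7$, and $11$ if $n=6$.

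It remains to see that the $n$-dimensional group of scalings has finite stabilisers. A scaling that fixes the listed non-zero constants satisfies
\[\lambda_j\lambda_{j+1}=\lambda_{j+2}\ \ (j\le m-2),\qquad \lambda_n=\lambda_1\lambda_m,\qquad \lambda_1=\lambda_{m-2},\qquad \lambda_m^3=1 .\]
Put $\mu=\lambda_{m-1}^3$. Running the recurrence backwards gives $\lambda_{m-2}^3=\mu^{-1}$ and $\lambda_1^3=\mu^{\pm f}$, where $f\ge3$ is the $(m-1)$st Fibonacci number. Hence there are only finitely many solutions.
\end{proof}

\noindent\textbf{Examples.} (1) In dimension $12$ the constants $\alpha_{123}$, $\alpha_{234}$, $\alpha_{345}$, $\alpha_{156}$, $\alpha_{356}$, $\beta_{456}$ are non-zero. The five constants $\alpha_{135}$, $\alpha_{136}$, $\alpha_{146}$, $\alpha_{246}$, $\beta_{136}$ are arbitrary, and all the others vanish.

(2) If $n\ge8$ and $\alpha_{135}\ne0$, the algebra in Proposition \ref{generic} is regular with seed $(2,m-2]$. Condition (i) holds because $y_3x_4$ and $y_3x_5$ span $I_l$ modulo $S$. Condition (ii) is read off from the leading monomials. Thus regular algebras exist over every field in every even dimension from $16$ on.

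\subsection{Algebras over a field of large or zero characteristic}
Here we can drop genericity. We apply the standard construction of cross-sections for unipotent groups, which goes back to Chevalley, Rosenlicht and Pukanszky (see \cite[Section 3.1]{CG}). Let $T(t)$ be the span of the forms $u\wedge dv+v\wedge du$, where $(u,v)=(x_i,x_j)$ with $i\le j$, or $(u,v)=(x_i,y_j)$ with $i<j$.

\begin{Proposition}
Suppose that $\F$ has characteristic $0$ or greater than $6n$. The algebras of maximal class are exactly those with a nilpotent presentation in which $w_3,\dots,w_{n+1}$ are non-zero, $w_4\in\F x_1$, the height of $w_n$ is less than that of $w_{n+1}$, and $t$ is reduced modulo $T(t)$. This presentation is unique up to a scaling.
\end{Proposition}
\begin{proof}
By (F2), the conditions on the $w_i$ imply maximal class, and in an algebra of maximal class they hold for exactly one flag. Let $U$ be the group of isometries that are unitriangular for our ordered basis, with Lie algebra $\mathfrak u$. Then $T(t)=\mathfrak ut$. It suffices to show that each $U$-orbit contains exactly one $t$ that is reduced modulo $\mathfrak ut$.

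For $g\in U$ we have $\mathfrak u(gt)=g(\mathfrak ut)$. So the set of leading monomials of $\mathfrak ut$ is constant on the orbit. By the assumption on $\F$ we have $U=\exp\mathfrak u$, and
\[\exp(D)t-t=Dt+\tfrac12D(Dt)+\cdots\]
has the same leading term as $Dt$. We can therefore remove the leading monomials of $\mathfrak ut$ from $t$ one at a time, starting with the largest. The same formula shows that two distinct forms in one orbit differ at one of these monomials.
\end{proof}

\part{Growth and Powerfully Nilpotent Groups}
\section{The growth of nilpotent symplectic alternating algebras}
Let $\F=\mathrm{GF}(q)$ and choose a nilpotent presentation uniformly at random. The forms $\omega_i$ are independent. For $i\le n$ the form $\omega_i$ is uniform in $\Lambda^2I_{i-1}$, and $\omega_{n+1}$ is uniform in $\Lambda^2I_m$. All implied constants are absolute, and $\varepsilon$ denotes a positive absolute constant that may decrease from one occurrence to the next.

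Let $B$ be the group of isometries that preserve $I_1,\dots,I_n$. It has order $q^{n^2}(q-1)^n$. Let $B_t=B\cap\Aut L$, and let $f(L)$ be the number of flags of $L$. By (F1), the algebra $L$ has $f(L)|B|/|\Aut L|$ nilpotent presentations. Hence any set $\mathcal X$ of isomorphism classes satisfies
\begin{equation}\label{mass}
|\mathcal X|=M\cdot\E[Y\,1_{L\in\mathcal X}],\qquad M=\frac{q^{2\binom n3-n^2}}{(q-1)^n},\qquad Y=\frac{|\Aut L|}{f(L)}\le|B_t| .
\end{equation}
Because of the weight $Y$, an unlikely set of presentations could still account for many isomorphism classes. We first rule this out.

\subsection{Automorphisms}
Call an index $i\le n$ \emph{bad} if $i=1$, or if $z\wedge w_i\in dI_{i-1}$ for some non-zero $z\in Z\cap I_{i-1}$. As $x_1\in Z$, we have $w_i\ne0$ whenever $i$ is not bad. Let $b$ be the number of bad indices and let $r=\dim(Z\cap I_n)$.

\begin{Lemma}\label{bound}
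If neither $i$ nor $i-1$ is bad, then $\ker\kappa_i=\ker\kappa_{i-1}$. Furthermore $|B_t|\le q^{4rb}$.
\end{Lemma}
\begin{proof}
Let $\sigma\in\ker\kappa_i$ and $u=\sum_a\sigma_{ia}x_a$. The coefficient of $x_i$ in $\kappa_i(\sigma)$ is $du$, so $u\in Z$. Thus $\ker\kappa_{i-1}$ has codimension at most $r$ in $\ker\kappa_i$.

Suppose that neither $i$ nor $i-1$ is bad. Then $w_i,w_{i-1}\ne0$, and so $du=0$ forces $u\in I_{i-2}$. The coefficient of $x_{i-1}$ in $\kappa_i(\sigma)$ now gives $u\wedge w_i\in dI_{i-1}$, and hence $u=0$. This proves the first claim and shows that $|\ker\kappa_n|\le q^{2rb}$.

Let $G_i$ be the group of unipotent elements of $B_t$ that fix $I_{i-1}$ pointwise. Thus $G_{n+1}\cong\ker\kappa_n$. The map $g\mapsto z=gx_i-x_i$ embeds $G_i/G_{i+1}$ in $Z\cap I_{i-1}$. If $i<n$, then
\[w_{i+1}\wedge z=d(gx_{i+1}-x_{i+1})\in dI_i ,\]
so $z=0$ unless $i+1$ is bad. As the index $1$ is bad, at most $b$ of the factors are non-trivial. Hence $|G_1:G_{n+1}|\le q^{rb}$.

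Finally, $B_t/G_1$ is the group of diagonals $(\lambda_1,\dots,\lambda_n)$ of elements of $B_t$ acting on $I_n$. Suppose that $\omega_i\notin dI_{i-1}$ and $\lambda_1=\dots=\lambda_{i-1}=1$. Then $\lambda_i$ is an eigenvalue of a unipotent map on $\Lambda^2I_{i-1}$, and so $\lambda_i=1$. Exactly $r$ indices satisfy $\omega_i\in dI_{i-1}$. Hence $|B_t:G_1|\le q^r$.
\end{proof}

\begin{Lemma}\label{moment}
We have $\E|B_t|^2\le q^{O(1)}$, and $i$ is bad with probability at most $q^{O(1)-i}$. The probability that $z\wedge w_n+z'\wedge w_{n+1}\in dI_m$ for some $z,z'\in Z\cap I_m$, not both zero, is at most $q^{O(1)-n}$.
\end{Lemma}
\begin{proof}
Call $j$ \emph{singular} if $\omega_j\in u\wedge v+dI_{j-1}$ for some $u,v\in I_{j-1}$. Let $R_i$ be the number of singular $j\le i$, and put $R=R_n$. Then $\dim(Z\cap I_i)\le R_i$.

Given the earlier forms, $j$ is singular with probability at most $q^{3(j-1)-\binom{j-1}2}$. The sum of these bounds over $j\ge a$ is at most $q^{O(1)-a^2/4}$. Since the $a$th singular index is at least $a$, we obtain
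\begin{equation}\label{tail}
\Pr(R\ge\rho)\le\prod_{a\le\rho}q^{O(1)-a^2/4}\le q^{O(\rho)-\rho^3/12}.
\end{equation}

For $0\ne z\in I_{i-1}$ let $D_z=\{w\in I_{i-2}:z\wedge w\in dI_{i-1}\}$. If $z\wedge D_z$ contains an element of $dI_j\setminus dI_{j-1}$, then $j$ is singular. Hence $\dim D_z\le R_{i-1}+1$. As $w_i$ is uniform in $I_{i-2}$, it follows that
\begin{equation}\label{bad}
\Pr(i\text{ is bad}\mid\omega_1,\dots,\omega_{i-1})\le q^{2R_{i-1}+3-i}.
\end{equation}
Now fix a pair $z,z'$ with, say, $z\ne0$, and fix $w_{n+1}$. The last condition in the lemma confines $w_n$ to at most one coset of $D_z$. So, given $\omega_1,\dots,\omega_m$, that event has probability at most $q^{3R_m+3-n}$.

For $\rho\ge1$ let $b_\rho$ be the number of bad $i$ with $R_{i-1}\le\rho$. Revealing the forms one at a time and using \eqref{bad}, we get
\[\E\,q^{16\rho b_\rho}\le\prod_{i\ge1}\bigl(1+q^{18\rho+3-i}\bigr)\le q^{O(\rho^2)}.\]
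When $R=\rho$ we have $b=b_\rho$. By \eqref{tail} and the Cauchy--Schwarz inequality,
\[\E\,q^{8Rb}\le\sum_{\rho\ge1}q^{O(\rho^2)-\rho^3/24}\le q^{O(1)}.\]
The first claim now follows from Lemma \ref{bound}, as $r\le R$. The other two follow by taking expectations of the conditional bounds.
\end{proof}

\subsection{Typical presentations}
Let $j_0=\lfloor n/4\rfloor$ and $s=\lfloor\sqrt n/3\rfloor$. For $j\le m-2$, let $\xi_j$ be the sequence of the $x_j$-coordinates of $w_2,\dots,w_m$. We call a nilpotent presentation \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] No index $i>n/2$ is bad, and the last event in Lemma \ref{moment} does not occur.
\item[(T2)] $I_jL=I_{j-1}$ for $j_0<j\le m$.
\item[(T3)] There are at most $\sqrt n$ indices $j\in[n/2,m-2]$ for which $\xi_j$ is in the span of $\xi_{j+1},\dots,\xi_{m-2}$.
\item[(T4)] Let $n/2\le l\le m$. If the first non-zero coordinate of $\phi\in I_l^*$ has index $c\le l-s$, then $\omega_i(\phi,\phi_j)\ne0$ for some $i,j$ with $\max(c,j_0)<j<i\le l$.
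\item[(T5)] The identity is the only invertible diagonalisable map of $I_m/I_{j_0}$ that preserves every $I_j/I_{j_0}$ and commutes with the map induced by $d$.
\end{enumerate}

\begin{Lemma}\label{likely}
For large $n$, the presentation is typical with probability at least $1-q^{-\varepsilon n}$.
\end{Lemma}
\begin{proof}
Condition (T1) is covered by Lemma \ref{moment}.

If $I_jL\ne I_{j-1}$, then some non-zero $\phi\in I_{j-1}^*$ lies in the radicals of $\omega_1,\dots,\omega_j$. Up to scalars, there are $q^{j-1-c}$ functionals whose first non-zero coordinate has index $c$. For $c<i\le j$, each of them lies in the radical of $\omega_i$ with probability $q^{2-i}$. Hence
\begin{equation}\label{full}
\Pr(I_jL\ne I_{j-1})\le\sum_{c<j}q^{j-1-c}\prod_{i=c+1}^jq^{2-i}\le j\,q^{3-j},
\end{equation}
which deals with (T2).

For (T3), reveal $\xi_{m-2},\xi_{m-3},\dots$ in this order. The sequence $\xi_j$ is uniform in a space of dimension $m-1-j$, which contains the $m-2-j$ sequences already revealed. If $a-1$ dependences have occurred so far, another one occurs at $j$ with probability $q^{-a}$. So the probability of at least $u$ dependences is at most $n^uq^{-u(u+1)/2}$. Take $u=\lceil\sqrt n\,\rceil$.

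For (T4), fix $l$ and $\phi$. Each value $\omega_i(\phi,\phi_j)$ in question involves $\alpha_{cji}$, which occurs in none of the others. The values are therefore independent and uniform. For given $l$ and $c$, the probability of failure is at most $q^{u-\binom u2}$ with $u=l-c\ge s$ if $c\ge j_0$. It is at most $q^{n-\binom{l-j_0}2}$ if $c<j_0$. There are at most $n^2$ pairs $l,c$.

For (T5), put $n'=m-j_0$. Fix an invertible diagonalisable map $g$ that preserves the chain and has $\nu\ge1$ eigenvalues different from $1$. There are at most $q^{2\nu n}$ such maps, since $g-1$ has rank $\nu$. In an eigenbasis compatible with the chain, the constants $\alpha_{abc}$ are again independent and uniform. If $g$ commutes with $d$, they must vanish whenever $\lambda_a\lambda_b\ne\lambda_c$.

If $\lambda_a\lambda_b=\lambda_c$ for all four triples $a<b<c$ in a set of four indices, then all four eigenvalues equal $1$. At least $\frac\nu4\binom{n'-1}3$ sets of four indices contain an eigenvalue different from $1$, and each triple lies in $n'-3$ sets of four. Hence at least $\nu(n'-1)(n'-2)/24$ specified constants must vanish. Summing over $g$ and $\nu$ gives a bound $q^{-\varepsilon n^2}$.
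\end{proof}

Let $f_j$ be the number of chains of subspaces $0=J_0<J_1<\dots<J_j=I_j$ with $dJ_a\le\Lambda^2J_{a-1}$ for all $a$. Put
\[X_j=|\ker\kappa_j|/f_j .\]
This depends only on $\omega_1,\dots,\omega_j$, so its distribution does not depend on $n$.

\begin{Lemma}\label{typical}
For large $n$, a typical presentation describes a regular algebra, and $Y=X_m/(q+1)$.
\end{Lemma}
\begin{proof}
By (T1), applied to multiples of $x_1$, the vectors $w_n,w_{n+1}$ are linearly independent. Hence $vL\not\le I_{m-1}$ for $v\in I_m^\perp\setminus I_m$. Together with (T2) this gives $I_m^\perp L=I_m$.

Let $J$ be an ideal. Suppose that $J\le I_j$ and $J\not\le I_{j-1}$, where $j_0<j\le m$. Then $I_j=J+I_jL$ by (T2), and nilpotence gives $J=I_j$. Suppose instead that $J\not\le I_m$. By nilpotence there is $v\in J\setminus I_m$ with $vL\le I_m$. By \eqref{supp} we have $v\in I_m^\perp$, and so $JL\cap I_m\not\le I_{m-1}$. The previous case, applied to the ideal $JL\cap I_m$, shows that $I_m\le JL\le J$.

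Thus, for $j_0\le j\le m$, every ideal $J\not\le I_j$ satisfies $I_j\le JL$. Apply this to the first term of the upper central series that is not contained in $I_j$. We see that the preceding term is $I_j$. With \eqref{supp} it follows that $L$ is balanced and that $k\le j_0$. It also follows that every flag passes through $I_m$, and so $f(L)=(q+1)f_m$.

We can make the basis adapted by changing $x_1,\dots,x_{j_0}$, and this does not affect (T1)--(T5). An index $j$ with $k<j\le m-2$ is marked exactly when the span of $w_{k+2},\dots,w_m$ has an element of height $j$. This happens exactly when $\xi_j$ is not in the span of $\xi_{j+1},\dots,\xi_{m-2}$. By (T3) there is therefore a seed $(h,l]$, and $l-h\ge s$.

Condition (ii) of Definition \ref{regular} follows from (T1). For (i), let $(a,b]$ be a layer with $b\le h$, and let $0\ne\phi\in(I_a+S)^\circ$. The index $c$ of its first non-zero coordinate satisfies $a<c\le h\le l-s$. Either the layer has a single element or $b\le j_0$. In both cases $b\le\max(c,j_0)$. By (T4), $\phi$ does not vanish on $I_lI_b^\perp$. Hence $L$ is regular.

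Now pass to a reduced presentation, and let $g$ be an automorphism. By Corollary \ref{aut} we have $gx_j=\lambda_jx_j$ for $j\le m$. By (T5) we have $\lambda_j=1$ for $j>j_0$. Condition (T4), with $l=m$, shows that $I_{j_0}\le I_mI_{j_0}^\perp$. So for each $a\le j_0$ there is a non-zero $\alpha_{aji}$ with $j_0<j<i\le m$, and this forces $\lambda_a=1$. Hence $|\Aut L|=|\ker\kappa_m|$, again by Corollary \ref{aut}.
\end{proof}

If $I_jL=I_{j-1}$ then $f_j=f_{j-1}$. By Lemmas \ref{bound} and \ref{moment} and by \eqref{full}, we therefore have $X_j=X_{j-1}$ except with probability at most $jq^{O(1)-j}$. Also $X_j\le|B_t|$. The Cauchy--Schwarz inequality now shows that the limit
\begin{equation}\label{Cq}
C(q)=\frac1{q+1}\lim_{j\to\infty}\E X_j
\end{equation}
exists, and that it differs from $\E X_j/(q+1)$ by at most $q^{O(1)-\varepsilon j}$.

\subsection{The constant $C(q)$}
\begin{Lemma}\label{K}
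Let $K_j=\E|\ker\kappa_j|$. Then $K_j=(8+O(1/q))q^8$ for all $j\ge6$.
\end{Lemma}
\begin{proof}
Write $u_i=\sum_a\sigma_{ia}x_a$. Then $K_j=\sum_\sigma q^{-\rho(\sigma)}$, where $\rho(\sigma)$ is the dimension of $\sum_iu_i\wedge\Lambda^2I_{i-1}$. The matrices with $u_j=0$ contribute $K_{j-1}$.

There are $(q-1)q^{a-1}$ vectors $u_j$ of height $a$. The distribution of $d$ on $I_j$ is invariant under unitriangular changes of basis, so we may assume that $u_j\in\F x_a$. Let $\sigma'$ be obtained from $\sigma$ by deleting the rows and columns $a$ and $j$. If $a=j$, then $\rho(\sigma)=\binom{j-1}2+\rho(\sigma')$.

If $a<j$, then row $a$ has $j-1$ free entries, and
\[\rho(\sigma)=\tbinom{j-2}2+\tbinom{a-1}2+\rho(\sigma').\]
The first term comes from $x_a\wedge\Lambda^2I_{j-1}$. The second comes from $u_a$, which is the only $u_i$ that involves $x_j$. The third comes from the other rows, taken modulo $x_a$. Hence
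\[K_j=\Bigl(1+(q-1)q^{j-1-\binom{j-1}2}\Bigr)K_{j-1}+(q-1)q^{j-2-\binom{j-2}2}\sum_{a=1}^{j-1}q^{a-\binom{a-1}2}\,K_{j-2}.\]
For $j\ge4$ the sum over $a$ is $2q^2+O(q)$. Starting from $K_1=q$ and $K_2=q^3$, we find that $K_3,K_4,K_5,K_6$ have leading terms $2q^5,\ 2q^7,\ 4q^8,\ 8q^8$. For $j\ge7$ we have $1\le K_j/K_{j-1}\le1+O(q^{5-j})$, and the lemma follows.
\end{proof}

\begin{Lemma}\label{const}
We have $C(q)\ge q^6/9$ and $C(q)=(4+O(1/q))q^6$.
\end{Lemma}
\begin{proof}
Let $j\ge6$ and $Z'=Z\cap I_4$. We consider two cases.

\textbf{A.} $\omega_3\ne0$ and $w_4\ne0$. This has probability $1-O(1/q)$. Here $Z'=I_2$ and $dI_4=w_4\wedge I_3$. Let $P=I_2$.

\textbf{B.} $\omega_3=0$ and $\omega_4\ne0$. This has probability $(1-O(1/q))/q$. Here $Z'=I_3$ and $dI_4=\Lambda^2P$ for a plane $P\le I_3$.

In both cases $\im\kappa_4=\Lambda^3I_3+x_4\wedge dI_4$. So $\ker\kappa_4$ has dimension $7$ in case A and $8$ in case B. For $w\in I_3$, let $\delta(w)$ be the dimension of $\{z\in Z':z\wedge w\in dI_4\}$. Then $\delta(w)\ge1$, and $\delta(w)\ge2$ if $w\in P$.

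If $z\in Z'$ and $z\wedge w_5\in dI_4$, then $z\wedge\omega_5\in\im\kappa_4$. This gives an element of $\ker\kappa_5$ with last row $z$. Hence $\dim\ker\kappa_5\ge\dim\ker\kappa_4+\delta(w_5)$.

If $w_5\notin P$, then $dI_4+Z'\wedge w_5=\Lambda^2I_3$, and so $\im\kappa_5=\Lambda^3I_4+x_5\wedge dI_5$. If also $w_6\in I_3$, the same argument gives $\dim\ker\kappa_6\ge\dim\ker\kappa_5+\delta(w_6)$. Each of A and B thus splits into four subcases. The conditional probabilities below are correct up to a factor $1-O(1/q)$.
\[\begin{array}{l|c|c}
 &\text{probability}&\dim\ker\kappa_6-\dim\ker\kappa_4\\ \hline
w_5\notin P,\ w_6\notin I_3&1&\ge1\\
w_5\in P&q^{-1}&\ge2\\
w_5\notin P,\ w_6\in I_3\setminus P&q^{-1}&\ge2\\
w_5\notin P,\ w_6\in P&q^{-2}&\ge3
\end{array}\]
Each of the eight subcases contributes at least $(1-O(1/q))q^8$ to $K_j$. By Lemma \ref{K}, the complement of B contributes at most $(4+O(1/q))q^8$. We always have $f_j\ge q+1$, and in case B we have $f_j\ge q^3$. Hence $\E X_j\le(4+O(1/q))q^7$.

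If $w_3,\dots,w_j$ are all non-zero, then $I_iL=I_{i-1}$ for $3\le i\le j$ by induction, and so $f_j=q+1$. In each subcase of A this happens with conditional probability $1-O(1/q)$. Hence $\E X_j\ge(4-O(1/q))q^7$.

For every $q$, the same event has probability greater than $\prod_{i\ge1}(1-2^{-i})>1/4$. It lies within A, where $|\ker\kappa_j|\ge q^8$. Thus $C(q)\ge q^8/(4(q+1)^2)\ge q^6/9$.
\end{proof}

\begin{Theorem}\label{growth}
There is an absolute constant $n_0$ such that, for $n\ge n_0$ and all $q$,
\[N(n,q)=\bigl(C(q)+O(q^{-\varepsilon n})\bigr)\frac{q^{2\binom n3-n^2}}{(q-1)^n},\]
and at most $q^{-\varepsilon n}N(n,q)$ of these algebras are not regular.
\end{Theorem}
\begin{proof}
Both $Y$ and $X_m$ are at most $|B_t|$. By Lemmas \ref{moment} and \ref{likely} and the Cauchy--Schwarz inequality, the presentations that are not typical contribute at most $q^{-\varepsilon n}$ to $\E Y$ and to $\E X_m$.

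By \eqref{mass} and Lemma \ref{typical}, at most $Mq^{-\varepsilon n}$ algebras are not regular. The same lemma gives
\[N(n,q)/M=\E Y=\E X_m/(q+1)+O(q^{-\varepsilon n})=C(q)+O(q^{-\varepsilon n}).\]
By Lemma \ref{const} we have $N(n,q)\ge M$ for large $n$, which finishes the proof.
\end{proof}

Theorems \ref{class} and \ref{growth}, together with Lemma \ref{const}, give the Main Theorem.

\begin{Remark}\label{notgeneric}
(1) Fix $q$. By the Borel--Cantelli lemma, $X_j$ is almost surely constant and positive from some point on. So the contribution of the event $\omega_3=0$ to $\E X_j$ is bounded away from zero. Hence a proportion of the algebras that stays positive as $n\to\infty$ have $\dim Z\ge3$, and these are not of maximal class.

(2) When $q$ is large, the four subcases of A contribute asymptotically equal amounts to $C(q)$. The generic algebras of Proposition \ref{generic} all belong to the first of them.
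\end{Remark}

\section{Consequences in Group Theory and further work}\label{groups}
Under Traustason's correspondence, the groups of rank $2n+1$ in $\mathcal C$ correspond bijectively, up to isomorphism, to the SAA's of dimension $2n$ over $\mathrm{GF}(3)$ \cite{T2}. The powerfully nilpotent groups correspond to the nilpotent algebras \cite[Part III]{S}. We thus get the following.

\begin{Corollary}
The number of powerfully nilpotent groups of rank $2n+1$ in $\mathcal C$ is
\[\bigl(C(3)+O(3^{-\varepsilon n})\bigr)\,2^{-n}\,3^{\,n^3/3-2n^2+2n/3}.\]
All but an exponentially small proportion of them are classified by the reduced presentations over $\mathrm{GF}(3)$, taken up to scalings with $\lambda_i=\pm1$.
\end{Corollary}

We end with the algebras that are not covered. Suppose that all the $\alpha_{ijk}$ vanish, and that the ternary form with coefficients $\beta_{ijk}$ has trivial radical on $\F^n$. Then $Z=I_n$, and two such algebras are isomorphic exactly when the induced ternary forms on $L/Z$ are equivalent. A complete list in all dimensions would therefore include a classification of all alternating ternary forms. For the difficulty of that problem see \cite{GQT}. A complete list in dimension $12$ does not meet this obstacle and remains open. By Proposition \ref{generic} it must contain a family with five parameters.

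\begin{thebibliography}{99}
\bibitem{BO} Y. Bahturin and A. Olshanskii, On generic properties of nilpotent algebras, arXiv:2406.15631.
\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of Nilpotent Lie Groups and their Applications, Part I}, Cambridge University Press, 1990.
\bibitem{DZ} A. Dzhumadil'daev and P. Zusmanovich, Commutative 2-cocycles on Lie algebras, arXiv:0907.4780.
\bibitem{GQT} J. A. Grochow, Y. Qiao and G. Tang, Average-case algorithms for testing isomorphism of polynomials, algebras, and multilinear forms, arXiv:2012.01085.
\bibitem{KO} I. Kath and M. Olbrich, Metric Lie algebras and quadratic extensions, \emph{Transform. Groups} 11 (2006), 87--131.
\bibitem{KKL} I. Kaygorodov, M. Khrypchenko and S. A. Lopes, The geometric classification of nilpotent algebras, arXiv:2102.10392.
\bibitem{SS} T. Skjelbred and T. Sund, Sur la classification des alg\`ebres de Lie nilpotentes, \emph{C. R. Acad. Sci. Paris S\'er. A} 286 (1978), 241--242.
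\bibitem{S} L. Sorkatti, \emph{Nilpotent Symplectic Alternating Algebras}, PhD thesis, University of Bath, 2015, arXiv:2405.15091.
\bibitem{ST} L. Sorkatti and G. Traustason, Nilpotent symplectic alternating algebras I, \emph{J. Algebra} 423 (2015), 615--635; II and III, \emph{Internat. J. Algebra Comput.} 26 (2016), 1071--1094 and 1095--1124.
\bibitem{SUV} L. Sorkatti, \"O. U\u{g}urlu and M. Varahagiri, On minimal symplectic alternating algebras, arXiv:2311.11987.
\bibitem{T1} G. Traustason, Symplectic alternating algebras, \emph{Internat. J. Algebra Comput.} 18 (2008), 719--757.
\bibitem{T2} G. Traustason, Powerful 2-Engel groups II, \emph{J. Algebra} 319 (2008), 3301--3323.
\end{thebibliography}
\end{document}
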